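\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\CP}{\textsc{Clique Planarity}}
\newcommand{\TCS}{\textsc{Two-Chain Selection}}
\let\doendproof\endproof
\renewcommand{\endproof}{\qed\doendproof}

\title{Clique Planarity: Hardness for Two Cliques\\ and a Subexponential Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
\CP{} asks whether a graph whose vertices are partitioned into cliques has a crossing-free intersection-link representation. We prove that the problem is \NP-complete for two cliques, even if the edges between them form a graph of treewidth two. Hardness was known for three cliques; with one clique, or with two cliques joined by a forest, every instance is positive. The reduction also shows that leveled planar graphs and $3$-track graphs are \NP-hard to recognize at treewidth two. Finally, we solve \CP{} for any number of cliques in $2^{O(n/\log n)}$ time, improving on $2^{O(n)}$.
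\end{abstract}

\section{Introduction}

Many networks consist of tightly knit groups with few connections between them. If every edge is drawn as a curve, the groups become cluttered. \emph{Intersection-link representations}, proposed by Angelini, Da Lozzo, Di Battista, Frati, Patrignani, and Rutter~\cite{ilr}, avoid this by showing the adjacencies inside a group as overlaps of geometric objects.

In this model the input is a graph $G$ with a partition $S$ of its vertices into cliques. Vertices are drawn as translates of a rectangle, two of which overlap exactly when they belong to the same clique. The edges between different cliques are drawn as curves; we call the graph they form the \emph{link graph}. \CP{} is the problem of deciding whether the curves can avoid each other and the interiors of the rectangles.

The main theorem of~\cite{ilr} states that \CP{} is \NP-complete. Its instances have one large clique and an unbounded number of single-vertex cliques. The case of two cliques was left open there and shown to be equivalent to \textsc{Bipartite $2$-Page Book Embedding with Spine Crossings}. The variant without spine crossings was later proved \NP-complete by a reduction from leveled planarity~\cite{quasi}. Starting from that variant, Da Lozzo, Ganian, Gupta, Mohar, Ordyniak, and Zehavi~\cite{exact} proved, by a Turing reduction, that \CP{} is hard for three cliques. They also proved hardness when the link graph is a tree and the number of cliques is unbounded, and they solved $n$-vertex instances in $2^{O(n)}$ time. Their subexponential algorithm requires a connected link graph with a prescribed embedding. As far as we know, these are the strongest previous results.

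Two other layout problems are relevant here. Recognizing \emph{leveled planar graphs} is \NP-complete~\cite{hr}, and these are exactly the bipartite graphs of \emph{track number} at most $3$~\cite{track}. Bannister et al.~\cite{track} showed that Courcelle's theorem does not apply to either problem, but whether track number is fixed-parameter tractable with respect to treewidth has remained open~\cite[Sect.~5.2]{snp}. Bekos et al.~\cite{queue} recently proved that the closely related problem of recognizing $1$-queue graphs is \NP-complete on outerplanar graphs of pathwidth at most $5$. This does not carry over to leveled planarity, since all bipartite outerplanar graphs are leveled planar~\cite{track}.

We obtain the following results.

\begin{itemize}
\item In Section~\ref{se:hardness} we prove that \CP{} is \NP-complete for two cliques, even if the link graph is connected and has treewidth $2$. Neither of the two numbers can be lowered. Treewidth $2$ can be replaced by pathwidth at most $5$, and the Exponential Time Hypothesis (ETH) excludes a $2^{o(\sqrt n)}$-time algorithm. The same reduction applies to leveled planarity and to track number, so neither is fixed-parameter tractable with respect to treewidth unless $\mathcal P=\NP$.
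\item In Section~\ref{se:algorithm} we solve arbitrary instances of \CP{} in $2^{O(n/\log n)}$ time. The main step is to show that, in a positive instance, the small parts left by a separator have few isomorphism types.
\end{itemize}

Section~\ref{se:conclusions} lists some questions that remain open.

\section{Intersection-Link Model and Leveled Drawings}\label{se:model}

Let $(G,S)$ be an instance of \CP, with vertex set $V$ and $n=|V|$. An edge is an \emph{intersection-edge} if its ends are in the same clique of $S$, and a \emph{link-edge} otherwise. The link graph $L$ consists of $V$ and the link-edges. Positive instances are called \emph{clique-planar}. A \emph{linear saturator} is a set $Z$ of intersection-edges, forming one Hamiltonian path of each clique in $S$, such that $L+Z$ is planar. We use the geometry of the model only through the next lemma, which also places the problem in \NP.

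\begin{lemma}[Angelini et al.~\cite{ilr}]\label{le:saturator}
An instance is clique-planar if and only if it has a linear saturator.
\end{lemma}

A \emph{level} is a line $y=i$ with $i\in\mathbb Z$. A \emph{leveled drawing} is a planar straight-line drawing in which the vertices lie on levels and every edge joins two consecutive levels. A graph with such a drawing is \emph{leveled planar}. Two edges between the same levels cross exactly when their ends appear in opposite orders. Hence it is enough to find a planar drawing in which each edge is a curve running across the strip between two consecutive levels; the curves can then be straightened.

Suppose that $S$ consists of two cliques, with vertex sets $V_1$ and $V_2$. Then $L$ is bipartite. A \emph{bipartite $2$-page book embedding} of $L$ is a planar drawing in which the vertices lie on a closed curve, the \emph{spine}, those of $V_1$ are consecutive, and no edge crosses the spine. The following is a known wrapping argument; see~\cite{quasi,dpw}.

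\begin{lemma}\label{le:wrap}
Let $|S|=2$. If $L$ is leveled planar, then it has a bipartite $2$-page book embedding. If $L$ has such an embedding, then $(G,S)$ is clique-planar.
\end{lemma}

\begin{proof}
Draw the components of $L$ side by side, with $V_1$ on the even levels. Order each of $V_1$ and $V_2$ by level, and from left to right within a level. Put an edge on the first page if its lower end is in $V_1$, and on the second page otherwise. No two edges on the same page have their ends in opposite orders. Thus the order of $V_1$, followed by the reversed order of $V_2$, gives the embedding. In any such embedding, the two arcs of the spine through $V_1$ and through $V_2$ form a linear saturator.
\end{proof}

Next we prove a partial converse: away from the ends of its two paths, a linear saturator behaves like a system of levels. Drawings on the sphere are assumed to be piecewise linear, and faces are open sets.

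\begin{lemma}\label{le:lift}
Let $S$ consist of two cliques with at least two vertices each, let $Z$ be a linear saturator, and let $L+Z$ be drawn on the sphere without crossings. Let $F$ be a subgraph of $L$ such that a single face of $F$ contains the four end-vertices of the paths of $Z$. Then $F$ is leveled planar.
\end{lemma}

\begin{proof}
Cut the sphere open along the two paths. The result is a closed annulus, each of whose boundary circles runs along one path and back. We can therefore identify it with $(\mathbb R/2\mathbb Z)\times[0,1]$, in such a way that the sphere is recovered by gluing $(x,0)$ to $(-x,0)$ and $(x,1)$ to $(-x,1)$, for every $x$.

This is the classical description of the sphere as the quotient of $\mathbb R^2$ by the group generated by the half-turns around the points of $\mathbb Z^2$. Let $\pi$ be the quotient map. Its restriction to $\mathbb R^2\setminus\mathbb Z^2$ is a covering of the sphere minus the four end-vertices. The preimage of one path is the union of the even levels, and the preimage of the other is the union of the odd levels.

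Connect the four end-vertices by a simple arc inside their face of $F$. The complement of this arc is simply connected and contains $F$. Hence $\pi$ has a continuous section over it, which is injective and so maps $F$ to a planar drawing in $\mathbb R^2$. In this drawing the ends of every edge lie on levels of different parity, and its interior meets no level. Thus every edge runs across the strip between two consecutive levels.
\end{proof}

For a connected bipartite graph $L$, let $I(L)$ be the instance whose link graph is $L$ and whose two cliques are the color classes of $L$. Let $F$ be a connected bipartite graph with at least one edge, and let $r$ be a vertex of $F$. The \emph{bouquet} $F^r$ consists of five disjoint copies of $F$ and a new vertex $z$ adjacent to the five copies of $r$.

\begin{lemma}\label{le:bouquet}
If $F$ has a leveled drawing with $r$ on its highest level, then $F^r$ is leveled planar. If $I(F^r)$ is clique-planar, then $F$ is leveled planar.
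\end{lemma}

\begin{proof}
For the first statement, place five copies of the drawing side by side and put $z$ one level above them.

For the second, draw $F^r$ and a linear saturator on the sphere. Let $F_1,\dots,F_5$ be the copies of $F$. The graph $F^r-F_i$ is connected, so it lies in one face $f_i$ of $F_i$. The complement $\Delta_i$ of $f_i$ is the union of $F_i$ and its other faces, hence it is connected. For $j\neq i$, the set $\Delta_j$ avoids $F_i$, because $F_i\subset f_j$, and it meets $f_i$, because $F_j\subset f_i$. Therefore $\Delta_j\subset f_i$, and $\Delta_1,\dots,\Delta_5$ are pairwise disjoint. Some $\Delta_i$ then contains none of the four end-vertices, and Lemma~\ref{le:lift} applies to $F_i$.
\end{proof}

\section{Hardness Results for Two Cliques}\label{se:hardness}

This section is devoted to our main theorem.

\begin{theorem}\label{th:hardness}
\CP{} is \NP-complete, even if $|S|=2$ and the link graph is connected and has treewidth $2$. The same holds with pathwidth at most $5$ in place of treewidth $2$; in this case, no $2^{o(\sqrt n)}$-time algorithm exists unless the ETH fails.
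\end{theorem}

The first statement is best possible. An instance with one clique has no link-edges. An instance with two cliques whose link graph is a forest, or more generally is outerplanar, is clique-planar by Lemma~\ref{le:wrap}, since bipartite outerplanar graphs are leveled planar~\cite{track}.

The reduction builds many cycles through a common vertex. Each cycle can be drawn in two sizes, and the cycles that lie on the same side of the common vertex have to be nested. We first isolate the combinatorial problem that results.

For points of $\mathbb Z^2$, write $(a,b)\prec(a',b')$ if $a<a'$ and $b<b'$. A \emph{chain} is a possibly empty set that is totally ordered by $\prec$. An instance of \TCS{} consists of $N$ pairs of points $p_i\prec p_i'$ such that each of $1,\dots,2N$ occurs once as a first coordinate and once as a second coordinate. The question is whether one point can be selected from each pair so that the selected points can be partitioned into two chains.

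\begin{lemma}\label{le:selection}
Given a \textsc{3-Sat} formula with $m$ clauses, an equivalent instance of \TCS{} with $N=O(m)$ can be constructed in polynomial time.
\end{lemma}

\begin{proof}
We may assume that each clause has exactly three occurrences of literals, possibly with repetitions. We create a \emph{block} of points for each variable and for each clause. Every block is made of three lists.
\begin{itemize}
\item For a variable, the first list has a point for each positive occurrence, the second has a point for each negative occurrence, and the third has two dummy points.
\item For a clause, each list has a single point, which stands for one of its three occurrences.
\end{itemize}
Order the blocks so that variables precede clauses. The first coordinate of a point is its rank when the blocks are written in this order, each with its lists in the order $1,2,3$. The second coordinate is its rank when the lists of each block are instead written in the order $3,2,1$. Then each list is a chain, points in different lists of one block are incomparable, and every point precedes all the points of later blocks. We pair the two points of each occurrence, and the two dummy points of each variable.

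A set of points can be partitioned into two chains if and only if it avoids at least one list in every block. Indeed, three pairwise incomparable points need three chains, while the union of one list from each block is a chain.

Suppose that the formula has a satisfying assignment. For each true occurrence select its point in the variable block, and for each false occurrence select its point in the clause block. Select the dummy points arbitrarily. Then a list is avoided in every block.

Conversely, suppose that a selection avoids a list in every block. Call an occurrence \emph{active} if its point in the variable block is selected. Every clause has an active occurrence. Since a dummy list is never avoided, no variable has both a positive and a negative active occurrence. Making the active occurrences true thus satisfies the formula.
\end{proof}

We need gadgets that behave like edges of prescribed height. An \emph{$\ell$-rod}, or rod of \emph{length} $\ell$, is a connected graph with two \emph{poles}, joined by a distinguished path with $\ell$ edges, the \emph{axis}, such that:
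\begin{itemize}
\item (Property~1) in every leveled drawing the poles are $\ell$ levels apart, so that the axis is $y$-monotone; and
\item (Property~2) there is a leveled drawing in which all other vertices lie strictly between the levels of the poles.
\end{itemize}
In a leveled drawing of any graph, an $\ell$-rod can be \emph{substituted} for a $y$-monotone path with $\ell$ edges whose inner vertices have degree $2$. To do so, replace each inner vertex by the vertices on the corresponding level of the drawing of Property~2, consecutively and in their order. This creates no crossing.

We use two families of rods, denoted by $A_\ell$ and $B_\ell$. Rigid gadgets assembled from copies of $K_{2,3}$, like $B_\ell$, go back to Heath and Rosenberg~\cite{hr}. The purpose of $A_\ell$ is to keep the treewidth equal to $2$ when rods are joined in a cycle.

\begin{lemma}\label{le:rods}
For every $\ell\geq1$, the following can be constructed in time polynomial in $\ell$:
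\begin{itemize}
\item an $\ell$-rod $A_\ell$ that is two-terminal series-parallel with respect to its poles; and
\item an $\ell$-rod $B_\ell$ with $3\ell-1$ vertices that has a path decomposition of width at most $3$ with one pole in the first bag and the other in the last.
\end{itemize}
\end{lemma}

\begin{proof}
Both $A_1$ and $B_1$ are single edges. Let $\ell\geq2$.

The graph $A_\ell$ has poles $v,v'$ and five vertices $w_1,\dots,w_5$. Each $w_i$ is joined to $v$ by a copy of $A_{\lceil\ell/2\rceil}$ and to $v'$ by a copy of $A_{\lfloor\ell/2\rfloor}$. The two axes that meet at $w_1$ form the axis of $A_\ell$. There are at most $10^{\lceil\log_2\ell\rceil}=O(\ell^4)$ edges. For Property~2, draw five monotone paths from $v$ to $v'$ side by side and substitute the smaller rods.

For Property~1, suppose that $v$ and $v'$ are not $\ell$ levels apart in some leveled drawing. By induction, each $w_i$ is then above both poles or below both poles. We may assume that $w_1,w_2,w_3$ are above. They lie on a common level, $\lceil\ell/2\rceil$ levels above $v$. The six axes joining them to the poles form a subdivision of $K_{2,3}$ with no point above this level. Adding a vertex above the level, adjacent to $w_1,w_2,w_3$, yields a planar drawing of a subdivision of $K_{3,3}$, a contradiction.

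The graph $B_\ell$ consists of the axis $v_0,\dots,v_\ell$ and, for $0<i<\ell$, of two vertices $w_i,w_i'$ adjacent to $v_{i-1}$ and $v_{i+1}$. If $v_{i-1}$ and $v_{i+1}$ were on the same level, then two of their three common neighbors would share a level, which forces a crossing. This gives Property~1. For Property~2, put $v_i$ at $(0,i)$, $w_i$ at $((-1)^i,i)$, and $w_i'$ at $(2(-1)^i,i)$. The bags are $\{v_{i-1},v_i,v_{i+1},w_i\}$ and $\{v_{i-1},v_i,v_{i+1},w_i'\}$, for $i=1,\dots,\ell-1$.
\end{proof}

Consider an instance of \TCS, set $M=9N$, and fix one of the two families of rods. We construct a graph $F$, the \emph{flower}. It has a \emph{hub} $u$ and a path with $5M$ edges, the \emph{stem}, from $u$ to a vertex $r$. For each pair of points $p=(a,b)$ and $p'=(a+\alpha,b+\beta)$ it also has a \emph{petal}. This is a sequence of seven rods, joined pole to pole, that starts and ends at $u$ and has lengths
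\[
(\ell_1,\dots,\ell_7)=(2M+a,\ \ \alpha,\ \ 3M+a,\ \ \alpha+\beta,\ \ 3M+b,\ \ \beta,\ \ 4M+b).
\]
The petals and the stem pairwise share only $u$. The seven axes form the \emph{cycle} of the petal. The rods are bipartite and $\ell_1+\dots+\ell_7$ is even, hence $F$ is bipartite.

\begin{lemma}\label{le:petal}
In a leveled drawing of a petal with $u$ on level $0$, the sequence of the levels of the poles is, up to a global change of sign, one of the following:
\[
\begin{array}{l@{\qquad}l@{\quad}l@{\quad}l@{\quad}l@{\quad}l@{\quad}l@{\quad}l@{\quad}l}
\mbox{state }p: &0,&-2M-a,&-2M-a+\alpha,&M+\alpha,&M-\beta,&4M+b-\beta,&4M+b,&0;\\
\mbox{state }p': &0,&-2M-a,&-2M-a-\alpha,&M-\alpha,&M+\beta,&4M+b+\beta,&4M+b,&0.
\end{array}
\]
\end{lemma}

\begin{proof}
By Property~1, the $j$-th rod changes the level by $\varepsilon_j\ell_j$, where $\varepsilon_j=\pm1$ and $\sum_j\varepsilon_j\ell_j=0$. This sum differs from $M(2\varepsilon_1+3\varepsilon_3+3\varepsilon_5+4\varepsilon_7)$ by at most $2(a+\alpha)+2(b+\beta)\leq 8N<M$. Hence $2\varepsilon_1+3\varepsilon_3+3\varepsilon_5+4\varepsilon_7=0$. Up to a global change of sign, this forces $\varepsilon_3=\varepsilon_5=1$ and $\varepsilon_1=\varepsilon_7=-1$. The terms in $a$ and $b$ now cancel, leaving $\varepsilon_2\alpha+\varepsilon_4(\alpha+\beta)+\varepsilon_6\beta=0$. As $\alpha,\beta>0$, we get $\varepsilon_2=\varepsilon_6=-\varepsilon_4$. The two values of $\varepsilon_4$ give the two sequences.
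\end{proof}

A petal is \emph{upright} if its levels are as displayed, and \emph{inverted} if their signs are changed. The \emph{range} of a petal is the projection of its cycle to the $y$-axis. If the state of the petal is the point $(\bar a,\bar b)$, then its range is
\begin{equation}\label{eq:range}
[-2M-\bar a,\ 4M+\bar b]\ \mbox{ if it is upright,}\qquad [-4M-\bar b,\ 2M+\bar a]\ \mbox{ if it is inverted.}
\end{equation}

\begin{lemma}\label{le:flower}
If $F$ is leveled planar, then the instance of \TCS{} is positive. If the instance is positive, then $F$ has a leveled drawing with $r$ on its highest level.
\end{lemma}

\begin{proof}
Suppose that $F$ has a leveled drawing, with $u$ at the origin, and select the state of every petal. By Lemma~\ref{le:petal}, the cycle of a petal meets level $0$ at $u$ and at exactly one other point, where its third axis crosses that level. Call the petal \emph{left} or \emph{right} according to the side of $u$ on which this point lies.

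Consider the cycles $C_1,C_2$ of two right petals, with crossing points $q_1,q_2$, where $q_1$ lies between $u$ and $q_2$. The part of level $0$ to the right of $q_2$ is outside $C_2$, so the open segment between $u$ and $q_2$ is inside $C_2$. The set $C_1\setminus\{u\}$ is connected, contains $q_1$, and avoids $C_2$; hence it lies inside $C_2$. The range of the first petal is thus contained in the interior of the range of the second. By~\eqref{eq:range} and since $2N<M$, the two petals are both upright or both inverted, and the state of the first precedes the state of the second in the order $\prec$. The states of the right petals therefore form a chain. The same holds for the left petals.

Conversely, suppose that the selected points form two chains. It suffices to draw the stem and the cycles, with monotone axes, and then to substitute the rods. Put $u$ at the origin and draw the stem vertically upward. All petals will be upright and in their selected states, so they stay below $r$.

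Let $[-d_1,h_1],\dots,[-d_k,h_k]$ be the ranges that correspond to the first chain, in its order. Both $d_j$ and $h_j$ increase strictly with $j$. Consider the triangles with corners $u$, $(x_j,-d_j)$, and $(x_j,h_j)$, where $0<x_1<\dots<x_k$ are chosen so that $x_{j+1}/x_j<\min\{d_{j+1}/d_j,\,h_{j+1}/h_j\}$. Except for $u$, each triangle lies in the interior of the next one. A cycle in state $p'$ descends, ascends, and descends again, so we draw it along the boundary of its triangle. A cycle in state $p$ is drawn in the same way, except that its ascent is interrupted by a descent from level $M+\alpha$ to level $M-\beta$. Both levels lie in the interior of its range, and we realize the descent by a zigzag close enough to the vertical side of the triangle to avoid all other curves. The second chain is drawn symmetrically in the half-plane $x<0$.
\end{proof}

\begin{proof}[of Theorem~\ref{th:hardness}]
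Given a \textsc{3-Sat} formula with $m$ clauses, apply Lemma~\ref{le:selection}, construct the flower $F$, and let $L=F^r$. Consider the following statements:
\begin{enumerate}
\item the formula is satisfiable;
\item $L$ is leveled planar;
\item $L$ has a bipartite $2$-page book embedding;
\item $I(L)$ is clique-planar.
\end{enumerate}
Lemmas~\ref{le:selection}, \ref{le:flower}, and~\ref{le:bouquet} give $1\Rightarrow2$ and $4\Rightarrow1$, and Lemma~\ref{le:wrap} gives $2\Rightarrow3\Rightarrow4$. Thus the statements are equivalent. All rods have length $O(m)$, so the construction takes polynomial time.

With the rods $A_\ell$, every biconnected component of $L$ is an edge or a cycle of two-terminal series-parallel graphs. Hence $L$ has treewidth $2$.

With the rods $B_\ell$, treat one copy of $F$ at a time. Concatenate the path decompositions of its rods, petal by petal, followed by one of its stem, and add its hub and $z$ to all these bags. The result has width at most $5$. Moreover, $L$ has $n=O(m^2)$ vertices. A $2^{o(\sqrt n)}$-time algorithm would thus solve \textsc{3-Sat} in $2^{o(m)}$ time, which contradicts the ETH~\cite{ipz}.
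\end{proof}

A graph is leveled planar if and only if it is bipartite and has track number at most $3$, and if and only if it has layered pathwidth $1$~\cite{track}. Also, $I(L)$ is clique-planar if and only if $L$ has a bipartite $2$-page book embedding with spine crossings~\cite{ilr}. The equivalence of the four statements above therefore yields the following.

\begin{corollary}\label{co:hardness}
The following problems are \NP-complete on bipartite graphs of treewidth $2$, and on bipartite graphs of pathwidth at most $5$: testing leveled planarity, testing whether the track number is at most $3$, testing whether the layered pathwidth is $1$, and \textsc{Bipartite $2$-Page Book Embedding}, with or without spine crossings.
\end{corollary}

\section{Testing Clique Planarity in Subexponential Time}\label{se:algorithm}

We now allow any number of cliques. Like Da Lozzo et al.~\cite{exact}, we recursively guess a small separator of an unknown solution. The expensive step is to guess the side of the separator on which each remaining vertex lies. To speed it up we borrow an idea of Bodlaender, Nederlof, and van der Zanden~\cite{bnz}: large components are few, and small components only matter up to isomorphism. The difficulty in our setting is that a small component can meet many cliques that extend beyond it, and an isomorphism has to respect all of them.

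Let $X\subseteq V$. A clique of $S$ is \emph{cut} if it meets $X$. Delete from $G$ the vertices of $X$ and the intersection-edges of the cut cliques. The vertex sets of the remaining components are the \emph{$X$-pieces}. The \emph{weight} of a piece $P$ is $|P|$ plus the number of link-edges between $P$ and $X$.

Two pieces $P,Q$ are \emph{twins} if some isomorphism from $G[X\cup P]$ to $G[X\cup Q]$ fixes $X$ pointwise and preserves both kinds of edges. This is an equivalence relation. Exchanging two twins along such an isomorphism, and fixing all other vertices, is an automorphism of $(G,S)$. Indeed, the only edges between distinct pieces are intersection-edges of cut cliques, and membership in a cut clique is determined by the intersection-edges to $X$.

\begin{lemma}\label{le:twins}
There is a constant $c>1$ such that, for every clique-planar instance, every $X\subseteq V$, and every integer $t\geq2$, the $X$-pieces of weight at most $t$ form at most $(|X|+1)\,c^t$ twin classes.
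\end{lemma}

\begin{proof}
Let $Z$ be a linear saturator. Obtain a planar graph $H$ from $L+Z$ by subdividing once each link-edge with exactly one end in $X$. For a piece $P$, let $P^+$ consist of $P$ and the adjacent subdivision vertices. The sets $P^+$ are pairwise disjoint and connected in $H$, and $|P^+|$ is the weight of $P$.

We define a second family of pairwise disjoint connected vertex sets of $H$, the \emph{strands}. Each $x\in X$ forms a strand together with the adjacent subdivision vertices. Further, deleting $X$ breaks the paths of $Z$ that belong to cut cliques into at most $2|X|$ subpaths, and each of these forms a strand. So there are at most $3|X|$ strands. The \emph{label} of a vertex is the strand that contains it, if there is one. We write $\lambda(Q)$ for the set of labels occurring in a vertex set $Q$.

Let $\mathcal Q$ be any family of pairwise disjoint connected vertex sets of $H$. We prove three claims about it, by arguments familiar from the study of pseudo-disks~\cite{bpr}.

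(Claim A): For every set $\Sigma$ of strands, the graph $H_\Sigma$ on $\Sigma$ whose edges are the two-element sets of the form $\lambda(Q)\cap\Sigma$, with $Q\in\mathcal Q$, is planar. For each edge choose a corresponding $Q$, and a shortest path inside $Q$ between the two strands. These paths are pairwise disjoint, and their inner vertices lie in no strand of $\Sigma$. Hence $H_\Sigma$ is a minor of $H$.

(Claim B): For every set $\Sigma$ of strands, there are at most $(|\Sigma|+1)^4$ distinct sets $\lambda(Q)\cap\Sigma$. If the sets $\lambda(Q)$ shattered five strands, then Claim~A would make $K_5$ planar. So their VC-dimension is at most $4$, and the Sauer--Shelah lemma~\cite{sauer} gives the bound $\sum_{i\leq4}\binom{|\Sigma|}{i}\leq(|\Sigma|+1)^4$.

(Claim C): If all members of $\mathcal Q$ have at most $t$ vertices, then there are at most $1+3|X|\,2^{18t}$ distinct sets $\lambda(Q)$. Let $J$ be the graph in which two strands are adjacent if some $\lambda(Q)$ contains both. Following Clarkson and Shor~\cite{cs}, take any set $\Sigma_0$ of strands and form $\Sigma$ by keeping each of its members independently with probability $1/t$. An edge of $J[\Sigma_0]$ belongs to $H_\Sigma$ with probability at least $t^{-2}(1-1/t)^{t-2}\geq 1/(3t^2)$. By Claim~A, the expected number of edges of $H_\Sigma$ is at most $3|\Sigma_0|/t$. Hence $J[\Sigma_0]$ has at most $9t|\Sigma_0|$ edges. So $J$ is $18t$-degenerate and has at most $3|X|\,2^{18t}$ non-empty complete subgraphs. Every non-empty $\lambda(Q)$ induces one of them.

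The \emph{shape} of a piece $P$ is the isomorphism type of $H[P^+]$, where each edge is marked as coming from $L$ or from $Z$, and each vertex is marked as a subdivision vertex, a vertex of a cut clique, or neither. There are $2^{O(t)}$ unlabeled planar graphs with at most $t$ vertices~\cite{turan}, so the pieces of weight at most $t$ have $2^{O(t)}$ shapes.

Fix a shape, a spanning tree $D$ of it, and an isomorphism from it to $H[P^+]$ for each piece $P$ of this shape. Every such piece then defines a labeling of $D$; which vertices receive a label depends only on the shape. Two pieces with the same labeling are twins. Namely, the shape determines the link-edges and the uncut cliques inside the piece, while the labels determine the cut clique of each remaining vertex and the end in $X$ of each link-edge leaving the piece. By Claim~C, it remains to prove that only $2^{O(t)}$ of these labelings can have the same set of labels.

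We prove the following by induction on $s\geq1$: for every subtree $D'$ of $D$ with $s$ edges and every set $\Sigma$, the labelings whose set of labels on $D'$ is $\Sigma$ have at most $2^{37s-36\sqrt s}$ distinct restrictions to $D'$. This suffices, since the case in which $D$ is a single vertex is trivial.

For $s=1$ there are at most two restrictions. Let $s\geq2$. By grouping the branches at a centroid, write $D'$ as the union of two edge-disjoint subtrees $D_1,D_2$ with $s_1,s_2\geq s/3$ edges. Then $\sqrt{s_1}+\sqrt{s_2}\geq\frac43\sqrt s$. We may assume that $|\Sigma|\leq s+1$. Claim~B, applied to the images of $D_i$ in the sets $P^+$, leaves at most $(s+2)^4$ possibilities for the set of labels on $D_i$. Since $8\log_2(s+2)\leq12\sqrt s$, the binary logarithm of the number of restrictions is at most
\[
12\sqrt s+37(s_1+s_2)-36(\sqrt{s_1}+\sqrt{s_2})\ \leq\ 37s-36\sqrt s .
\]
This completes the induction.
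\end{proof}

We next describe the information that is passed across a separator. A \emph{cell} is a set of two or three vertices, called a \emph{pair} or a \emph{triple}. For a set $\sigma$ of cells, let $Z(\sigma)$ be the graph on $V$ whose edges are the pairs of $\sigma$, and let $T(\sigma)$ be the union of the triangles spanned by its triples. The \emph{rim} $R_v(\sigma)$ of a vertex $v$ is the graph formed by the edges $\{a,b\}$ such that $\{v,a,b\}$ is a triple of $\sigma$. We call $\sigma$ a \emph{solution} if:
\begin{itemize}
\item (S1) the rim of every vertex is a cycle;
\item (S2) $T(\sigma)$ is connected and $\sigma$ has $2n-4$ triples;
\item (S3) all pairs of $\sigma$ are intersection-edges, and $T(\sigma)$ contains these pairs and all link-edges; and
\item (S4) $Z(\sigma)$ has maximum degree at most $2$, $n-|S|$ edges, and $|S|$ components.
\end{itemize}
By (S1) and (S2), the triples triangulate a connected closed surface of Euler characteristic $2$, that is, a sphere. By (S3) and (S4), the pairs then form a linear saturator. Conversely, if $n\geq4$ and $Z$ is a linear saturator, then $Z$ and the faces of any triangulation of $L+Z$ form a solution. It therefore suffices to look for a solution.

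Let $X$ and $W$ be disjoint vertex sets. We denote by $\sigma[W]$ the set of cells of $\sigma$ that meet $W$, and we say that $\sigma$ \emph{respects} $(X,W)$ if all these cells are contained in $X\cup W$. If a solution $\sigma$ respects $(X,W)$, then $W$ is a union of $X$-pieces, because each piece is connected in $T(\sigma)-X$.

A \emph{patch} for $(X,W)$ is a set $\tau$ of cells, each meeting $W$ and contained in $X\cup W$, such that:
\begin{itemize}
\item all pairs of $\tau$ are intersection-edges;
\item $T(\tau)$ is planar and contains these pairs and all link-edges that meet $W$; and
\item for every $w\in W$, the rim $R_w(\tau)$ is a cycle and $w$ lies in at most two pairs of $\tau$.
\end{itemize}
If a solution $\sigma$ respects $(X,W)$, then $\sigma[W]$ is a patch. For a patch $\tau$, we regard $Z(\tau)$ as a graph on $X\cup W$.

The \emph{trace} of a graph records its vertices in $X$, their degrees, their partition into components, and the number of components that avoid $X$. The \emph{signature} of a patch $\tau$ consists of its numbers of pairs and of triples, and of the traces of $T(\tau)$, of $Z(\tau)$, and of $R_x(\tau)$ for every $x\in X$. Since $T(\tau)$ is planar, these rims contain at most $6|X|$ occurrences of vertices of $X$ in total. Hence there are $n^{O(|X|+1)}$ signatures.

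\begin{lemma}\label{le:replace}
Let $\sigma$ be a solution that respects $(X,W)$, and let $\tau$ be a patch with the same signature as $\sigma[W]$. Then $(\sigma\setminus\sigma[W])\cup\tau$ is a solution.
\end{lemma}

\begin{proof}
Let $\rho=\sigma\setminus\sigma[W]$. If two graphs share only vertices of $X$, then replacing one of them by another such graph with the same trace preserves the number of components of their union. If the graphs share no edges, it also preserves the degrees of the vertices in $X$. Applied to $T(\rho)$, and to $Z(\rho)$ regarded as a graph on $V\setminus W$, this observation and the definition of a patch give (S2) and (S4).

Condition (S1) only has to be checked for $x\in X$. The rim of $x$ is the edge-disjoint union of $R_x(\rho)$ and $R_x(\tau)$. By the observation, it is connected and its vertices outside $W$ have degree $2$. If it contains $w\in W$, then the degree of $w$ equals the degree of $x$ in the cycle $R_w(\tau)$, which is $2$.

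For (S3), a link-edge or pair that meets $W$ belongs to $T(\tau)$. One that avoids $W$ and is not in $T(\rho)$ is an edge $\{x,x'\}$ of $T(\sigma[W])$ with $x,x'\in X$. Then $x'$ is a vertex of $R_x(\sigma[W])$, hence of $R_x(\tau)$, and so $\{x,x'\}$ belongs to $T(\tau)$.
\end{proof}

The two lemmas combine into the following algorithm.

\begin{theorem}\label{th:algorithm}
\CP{} can be solved in $2^{O(n/\log n)}$ time for instances with $n$ vertices.
\end{theorem}

\begin{proof}
We may assume that $L$ is planar and that $n$ is large. Let $t=\lfloor\frac14\log_c n\rfloor$, with $c$ as in Lemma~\ref{le:twins}. A piece is \emph{light} if its weight is at most $t$, and \emph{heavy} otherwise.

We describe a recursive procedure that takes $(X,W)$, where $W$ is a union of $X$-pieces. It returns a list of patches for $(X,W)$, with distinct signatures, such that:
\begin{quote}
$(*)$ for every solution $\sigma$ that respects $(X,W)$, the list contains a patch $\tau$ for which $(\sigma\setminus\sigma[W])\cup\tau$ is a solution.
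\end{quote}
We call the procedure on $(\emptyset,V)$ and accept if and only if the returned list contains a solution. By $(*)$, this answer is correct.

If $W=\emptyset$, the list consists of the empty patch. Otherwise, for every $Y\subseteq W$ with $|Y|\leq3\sqrt{|W|}$, set $X'=X\cup Y$ and proceed as follows. Note that $W\setminus Y$ is a union of $X'$-pieces.
\begin{enumerate}
\item Compute the twin classes of the light $X'$-pieces in $W\setminus Y$ by trying all bijections, and order each class arbitrarily. If there are more than $(|X'|+1)\,n^{1/4}$ classes, reject the whole instance; this is justified by Lemma~\ref{le:twins}.
\item Enumerate the \emph{canonical} partitions $(W_1,W_2)$ of $W\setminus Y$. These are the partitions into two unions of $X'$-pieces such that $|W_1|,|W_2|\leq\frac23|W|$ and the members of each class that lie in $W_1$ form an initial segment of it.
\item For each canonical partition, recurse on $(X',W_1)$ and $(X',W_2)$. Form all sets $\tau_1\cup\tau_2\cup\mu$, where $\tau_i$ is in the list for $(X',W_i)$ and $\mu$ is a set of at most $3|X'|$ cells contained in $X'$.
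\end{enumerate}
Among all sets formed in this way, keep one patch for $(X,W)$ of each signature that occurs.

We prove $(*)$ by induction on $|W|$. Let $\sigma$ be a solution that respects $(X,W)$. By the planar separator theorem~\cite{lt}, $W$ has a partition into $Y,U_1,U_2$ with $|Y|\leq\sqrt{8|W|}$ and $|U_1|,|U_2|\leq\frac23|W|$ such that no edge of $T(\sigma)$ joins $U_1$ and $U_2$. Then $\sigma$ respects $(X',U_1)$ and $(X',U_2)$, so both sets are unions of $X'$-pieces. By exchanging twins we obtain an automorphism of $(G,S)$ that fixes every vertex outside $W\setminus Y$ and maps $(U_1,U_2)$ to a canonical partition $(W_1,W_2)$. The image $\sigma_0$ of $\sigma$ is a solution. It respects $(X,W)$, $(X',W_1)$, and $(X',W_2)$, and its cells that avoid $W$ are those of $\sigma$.

By induction, we can replace $\sigma_0[W_1]$ by a patch $\tau_1$ from the first list and still have a solution. This does not affect the cells that meet $W_2$, so we can next replace those by a patch $\tau_2$ from the second list. The resulting solution $\sigma'$ respects $(X,W)$, and $\sigma'[W]=\tau_1\cup\tau_2\cup\mu$, where the cells of $\mu$ are contained in $X'$. The pairs of $\mu$ form a forest on $X'$, and its triples are faces of a plane graph on $X'$; hence $|\mu|\leq3|X'|$. Thus the patch $\sigma'[W]$ is formed in Step~3. By Lemma~\ref{le:replace}, the patch kept for its signature satisfies $(*)$.

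It remains to bound the running time. At depth $i$ of the recursion we have $|W|\leq(2/3)^in$. So the depth is $O(\log n)$, and always $|X'|\leq\sum_i3\sqrt{(2/3)^in}=O(\sqrt n)$. Consequently, the number of choices of $Y$, the number of choices of $\mu$, and the lengths of the lists are $2^{O(\sqrt n\log n)}$. Step~1 takes $t!\,n^{O(1)}$ time.

Since $L$ is planar, the pieces in $W\setminus Y$ have total weight $O(|W|+\sqrt n)$, so $O((|W|+\sqrt n)/\log n)$ of them are heavy. A canonical partition is determined by a side for each heavy piece and by a number between $0$ and $n$ for each of $O(n^{3/4})$ classes. Thus, for a call at depth $i$, both the number of its recursive calls and the time spent outside them are at most
\[
2^{O\left((2/3)^i\,n/\log n\;+\;n^{3/4}\log n\right)} .
\]
The product of these bounds over all depths is $2^{O(n/\log n+n^{3/4}\log^2n)}=2^{O(n/\log n)}$.
\end{proof}

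By Lemmas~\ref{le:wrap} and~\ref{le:bouquet}, a connected bipartite graph $F$ with at least one edge is leveled planar if and only if $I(F^r)$ is clique-planar for some vertex $r$. Testing each component in this way gives the following.

\begin{corollary}
Leveled planarity of an $n$-vertex graph can be tested in $2^{O(n/\log n)}$ time.
\end{corollary}

\section{Conclusions and Open Problems}\label{se:conclusions}

We showed that \CP{} is already hard for two cliques joined by a graph of treewidth two, and that the general problem can nevertheless be solved in subexponential time. We leave the following questions open.

\begin{enumerate}
\item Theorems~\ref{th:hardness} and~\ref{th:algorithm} leave a gap between $\sqrt n$ and $n/\log n$ in the exponent. Can \CP{} be solved in $2^{O(\sqrt n\log n)}$ time, as is the case for connected link graphs with a prescribed embedding~\cite{exact}?
\item Our hard instances have vertices of large degree, and the bounds on treewidth and pathwidth come from different rods. Does the problem remain hard for two cliques if the link graph has treewidth $2$ and, in addition, bounded degree or bounded pathwidth?
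\item What is the complexity of the problem when the link graph is a forest and the number of cliques is a constant larger than two?
\end{enumerate}

\end{document}
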